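\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\lab}{\boldsymbol\lambda}
\newcommand{\lb}{\boldsymbol l}
\newcommand{\tb}{\boldsymbol t}
\newcommand{\Tb}{\boldsymbol T}
\newcommand{\Ue}{\mathcal U}
\newcommand{\Te}{\mathcal T}
\newcommand{\slN}{\mathfrak{sl}_N}

\begin{document}

\title[XXZ-type Bethe ansatz equations and induction on the rank]
{XXZ-type Bethe ansatz equations, quasi-polynomials,
and induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of J.\,R.~Li and V.~Tarasov that every
admissible regular solution of the XXZ-type Bethe ansatz equations for $\slN$
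arises from a collection of quasi-polynomials with the prescribed preframe.
The proof is a single induction on $N$. It covers roots of unity, arbitrary
twist parameters and nongeneric solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the description of solutions of the XXZ-type Bethe ansatz
equations for $\slN$ by discrete Wronskians. Given a solution, one looks for
quasi-polynomials $u_1,\dots,u_N$ with two properties. The Wronskian of any $k$
of them should be divisible by a polynomial $Q_k$ determined by the model, and
the quotients $W[u_{i+1},\dots,u_N]/Q_{N-i}$ should have the Bethe roots as
their zeros.

For the Gaudin and XXX-type models such descriptions are due to E.~Mukhin and
A.~Varchenko \cite{MV1,MV2,MV3}. For the XXZ-type model, J.\,R.~Li and
V.~Tarasov proved that the quasi-polynomials exist for every admissible regular
solution \cite[Theorem~3.4]{LT}. Their theorem allows $q$ to be a root of unity,
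the Bethe roots to be multiple, and Bethe roots of neighbouring levels to
coincide. Related correspondences were later obtained in the language of
$q$-opers \cite{KSZ,FKSZ,KZ}, under nondegeneracy assumptions. The only proof of
the full theorem known to us is the original one.

Our proof is an induction on $N$. As in the nested Bethe ansatz \cite{KR}, we
regard the Bethe roots of level $N-1$ as part of the data of a problem for
$\mathfrak{sl}_{N-1}$. If $v_1,\dots,v_{N-1}$ solve the smaller problem and the
quasi-polynomial $y$ encodes the roots of level $N-1$, we take $u_N=y$ and find
the other $u_j$ from the first order equations $W[u_j,y]=T_{N-1}\,v_j$. The point
is that divisibility of the $2\times2$ Wronskians of the $v_j$, which is a part
of the induction hypothesis, makes all these equations solvable as soon as one
of them is. Solvability of that one follows from the Bethe ansatz equations of
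level $N-1$.

In \cite{LT}, first order equations of the same kind are solved starting from
the other end of the Dynkin diagram. They produce normalized cofactors of
Wronskian matrices. One then has to assemble the $u_j$ from the cofactors, show
that denominators cancel, and compute the Wronskians. Divisibility takes a
second induction and an identity for Wronskians of cofactors. None of these
constructions is needed here. We use only the case $N=2$, Cramer's rule and one
row reduction, and prove all three.

These ingredients are not new. Our treatment of $N=2$ is that of
\cite[Proposition~4.1]{LT}. Transfer of divisibility by a B\'ezout relation is
used throughout \cite[Section~4]{LT}, and its pointwise form underlies the
reproduction procedure of \cite{MV2}. The map $u\mapsto W[u,y]$ is a discrete
Darboux transformation. It serves another purpose in \cite[Section~5.3]{LT}, and
the view of nesting as a chain of B\"acklund transformations is developed in
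\cite{KLWZ,Z}. Our contribution is the inductive step, which proves existence
and divisibility together.

The paper is organized as follows. Section~\ref{s-bae} recalls the equations.
Section~\ref{s-qp} recalls collections of quasi-polynomials and states the
theorem, which is proved in Section~\ref{s-proof}. The two facts about
determinants are proved in the Appendix.

\section{Bethe ansatz equations}
\label{s-bae}

The definitions in this section and the next one are taken from \cite{LT}.

\subsection{The equations}
Let $q\in\C\setminus\{0,1,-1\}$. Choose a value of $\log q$ and put
$q^\al=\exp(\al\log q)$. The data of the problem are an integer $N\ge2$,
nonnegative integers $\lb=(l_1,\dots,l_{N-1})$, monic polynomials
$\Tb=(T_1,\dots,T_{N-1})$, and complex numbers $\lab=(\la_1,\dots,\la_N)$.
The unknowns are $\tb=(t^{(i)}_j)$, where $1\le i\le N-1$ and $1\le j\le l_i$.
The group $S_{\lb}=S_{l_1}\times\dots\times S_{l_{N-1}}$ permutes the unknowns
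within each level $i$. Put $l_0=l_N=0$. The \emph{Bethe ansatz equation}
attached to the unknown $t=t^{(i)}_j$ is
\begin{multline}
\label{Be}
T_i(tq^2)\prod_r\bigl(tq-t_r^{(i-1)}q^{-1}\bigr)
\prod_s\bigl(t-t_s^{(i+1)}\bigr)
\prod_{k\ne j}\bigl(tq^{-1}-t_k^{(i)}q\bigr)\\
=\kappa_i\,T_i(t)\prod_r\bigl(t-t_r^{(i-1)}\bigr)
\prod_s\bigl(tq^{-1}-t_s^{(i+1)}q\bigr)
\prod_{k\ne j}\bigl(tq-t_k^{(i)}q^{-1}\bigr),
\end{multline}
where $\kappa_i=q^{2(\la_{i+1}-\la_i+l_i)-l_{i-1}-l_{i+1}}$.

\subsection{Regular and admissible solutions}
Let $p_i(x)=\prod_{j=1}^{l_i}(x-t^{(i)}_j)$, so that $p_0=p_N=1$.
For $i=1,\dots,N-1$, let
\begin{align*}
P_i(x)={}&q^{2\la_{i+1}}\,p_i(xq^2)\,p_{i-1}(x)\,p_{i+1}(xq^{-2})\,T_i(x)\\
&+q^{2\la_i}\,p_i(xq^{-2})\,p_{i-1}(xq^2)\,p_{i+1}(x)\,T_i(xq^2).
\end{align*}
For $t\ne0$, equation \eqref{Be} is equivalent to $P_i(t)=0$. A solution $\tb$
is \emph{regular} if each $P_i$ vanishes at every root of $p_i$ to order at
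least the multiplicity of that root, that is, if $p_i$ divides $P_i$. It is
\emph{admissible} if $t^{(i)}_j\ne t^{(i)}_kq^2$ for all $i,j,k$, including
$j=k$, that is, if $p_i(x)$ and $p_i(xq^{-2})$ are coprime for every $i$.

\section{Quasi-polynomials}
\label{s-qp}

\subsection{Collections and preframes}
An expression $x^\al p(x,\log x)$, where $p\in\C[x,s]$, is called a
\emph{quasi-polynomial of type} $\al\in\C$. It is \emph{log-free} if
$p\in\C[x]$. The type is part of the data, types add under multiplication, and
polynomials are given type $0$. Thus quasi-polynomials are the homogeneous
elements of the graded commutative ring
\[
R=\bigoplus_{\al\in\C}R_\al,\qquad R_\al=x^\al\,\C[x,\log x],
\]
in which the prefactors $x^\al$ are invertible formal symbols, distinct from
the powers of $x\in R_0$. A nonzero quasi-polynomial is not a zero divisor.
Divisibility is always meant in $R$. In particular, a polynomial $r(x)$ divides
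$x^\al p(x,\log x)$ exactly when it divides $p(x,s)$.

The shift $x\mapsto xq^{-2}$ defines a type-preserving automorphism $\tau$
of $R$:
\[
\tau\bigl(x^\al p(x,\log x)\bigr)=q^{-2\al}x^\al\,p(xq^{-2},\log x-2\log q).
\]
In a product, $\tau$ applies only to the factor that follows it. The
\emph{discrete Wronskian} is
\[
W[f_1,\dots,f_k]=\det\bigl(\tau^{j-1}f_i\bigr)_{i,j=1}^k .
\]
For instance, $W[f,g]=f\,\tau g-g\,\tau f$. Write
$f^{[k]}=f\,\tau f\cdots\tau^{k-1}f$ and $f^{[0]}=1$, and put
\begin{equation}
\label{Q}
Q_1=1,\qquad
Q_k=T_{N-1}^{[k-1]}\,T_{N-2}^{[k-2]}\cdots T_{N-k+1}^{[1]},\quad k=2,\dots,N.
\end{equation}
Put also $\mu_i=\la_{i+1}+\dots+\la_N$ for $i=0,\dots,N$, so that $\mu_N=0$.

A \emph{collection of type} $\lab$ is a sequence $\Ue=(u_1,\dots,u_N)$ with
$u_i\in R_{\la_i}$ and $W[u_1,\dots,u_N]\ne0$. We need only preframes whose last
entry is $1$. The sequence $\Te=(T_1,\dots,T_{N-1},1)$ is a \emph{preframe} of
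$\Ue$ if $Q_k$ divides $W[u_{i_1},\dots,u_{i_k}]$ for all $k<N$ and all
$i_1<\dots<i_k$, and $W[u_1,\dots,u_N]$ is a constant multiple of
$x^{\mu_0}Q_N$. Such a collection is \emph{regular} if the quotients
\[
W[u_{i+1},\dots,u_N]/Q_{N-i},\qquad i=1,\dots,N-1,
\]
are log-free. The $i$-th quotient is then $x^{\mu_i}$ times a polynomial. Taking
the roots of this polynomial, with multiplicities, as the coordinates of level
$i$, we get a point defined up to permutations within the levels. Its orbit
under these permutations is denoted by $X_{\Ue,\Te}$.

\subsection{Main result}

\begin{thm}[{\cite[Theorem~3.4]{LT}}]
\label{main}
For every admissible regular solution $\tb$ of equations \eqref{Be} with the
data $\lb,\Tb,\lab$, there exists a regular collection $\Ue$ of type $\lab$
which has $\Te=(T_1,\dots,T_{N-1},1)$ as a preframe and for which $X_{\Ue,\Te}$
is the $S_{\lb}$-orbit of $\tb$.
\end{thm}

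We solve one first order equation in Section~\ref{s-first}, carry out the
induction in Section~\ref{s-ind}, and read off the theorem in
Section~\ref{s-end}.

\section{Proof of Theorem \ref{main}}
\label{s-proof}

\subsection{A first order equation}
\label{s-first}
Call $y\in R_\al$ \emph{admissible} if $a\,y+b\,\tau y=1$ for some
$a,b\in R_{-\al}$.

\begin{lem}
\label{first}
Let $y$ and $V$ be quasi-polynomials. If $y$ is admissible and $\tau y$ divides
$V\,\tau^2y+y\,\tau V$, then $W[u,y]=V$ for some quasi-polynomial $u$.
\end{lem}

\begin{proof}
The operator $1-\tau$ maps each $R_\gamma$ onto itself. Indeed, on the subspace
$x^\gamma x^m\,\C[\log x]$ it acts as $p(s)\mapsto p(s)-c\,p(s-2\log q)$, where
$c=q^{-2(\gamma+m)}$. This map preserves degrees if $c\ne1$, and lowers positive
degrees by exactly one if $c=1$. In both cases it is onto.

Let $a\,y+b\,\tau y=1$. Modulo $\tau y$ we have $a\,y\equiv1$ and
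$\tau b\;\tau^2y\equiv1$. Multiplying $V\,\tau^2y+y\,\tau V$ by $a\,\tau b$, we
see that $\tau y$ divides $aV+\tau(bV)$. Hence there is a quasi-polynomial $f$
such that
\[
aV+\tau(bV)=(f-\tau f)\,\tau y,
\]
and $fy$ has the same type as $bV$. Put $u=bV+fy$. Then
$\tau u=-aV+f\,\tau y$, so $u\,\tau y-y\,\tau u=(b\,\tau y+a\,y)\,V=V$.
\end{proof}

\subsection{Induction on the rank}
\label{s-ind}
In this subsection the $T_i$ are allowed to be quasi-polynomials. The $Q_k$ are
still defined by \eqref{Q}.

\begin{prop}
\label{ind}
Let $N\ge1$, let $y_0,\dots,y_{N-1}$ and $T_1,\dots,T_{N-1}$ be nonzero
quasi-polynomials, and let $y_N=1$. Suppose that for $i=1,\dots,N-1$, the
quasi-polynomial $y_i$ is admissible and
\begin{equation}
\label{div}
\tau y_i\ \text{ divides }\ V_i\,\tau^2y_i+y_i\,\tau V_i,
\qquad\text{where}\quad V_i=T_i\,y_{i-1}\,\tau y_{i+1}.
\end{equation}
Then there are quasi-polynomials $u_1,\dots,u_N$ with the following properties.
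\begin{itemize}
\item[A.] $W[u_{i+1},\dots,u_N]=y_i\,Q_{N-i}$ for $i=0,\dots,N-1$.
\item[B.] $Q_k$ divides $W[u_{i_1},\dots,u_{i_k}]$ for all $k\ge1$ and
$1\le i_1<\dots<i_k\le N$.
\end{itemize}
\end{prop}

\begin{proof}
For $N=1$ take $u_1=y_0$. Let $N\ge2$, and write $y=y_{N-1}$, $z=y_{N-2}$,
$T=T_{N-1}$.

\smallskip
\emph{Reduction.}
Discard $y_N$ and $T_{N-1}$, replace $y_{N-1}$ by $1$ and, if $N\ge3$, replace
$T_{N-2}$ by $T_{N-2}\,\tau y$. This does not change $V_1,\dots,V_{N-2}$, so the
new data satisfy the hypotheses with $N-1$ in place of $N$. Let $Q'_k$ be the
products \eqref{Q} for the new data. Comparing factors, we get
\begin{equation}
\label{QQ}
T^{[k]}\,Q'_k=(\tau y)^{[k-1]}\,Q_{k+1},\qquad k=1,\dots,N-1.
\end{equation}
By induction, there are $v_1,\dots,v_{N-1}$ with properties A and B for the new
data. In particular, $v_{N-1}=z$.

\smallskip
\emph{Construction.}
We claim that $\tau y$ divides $L(v_j)$ for every $j$, where
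\[
L(v)=Tv\,\tau^2y+y\,\tau(Tv)=
\det\begin{pmatrix}v&\tau v\\-y\,\tau T&T\,\tau^2y\end{pmatrix}.
\]
For $v_{N-1}=z$ this is \eqref{div} with $i=N-1$. If $j<N-1$, then $N\ge3$ and
$z$ is admissible. Replacing the first or the second row of the matrix for
$L(v_j)$ by $(z,\tau z)$ gives the determinants $L(z)$ and $W[v_j,z]$. Both are
divisible by $\tau y$, the latter by property B, since $Q'_2=T_{N-2}\,\tau y$.
The claim follows from Cramer's rule, Lemma~\ref{cramer}.

By Lemma~\ref{first}, there are quasi-polynomials $u_1,\dots,u_{N-1}$ such that
$W[u_j,y]=T\,v_j$. Put $u_N=y$.

\smallskip
\emph{Verification.}
For $1\le i_1<\dots<i_k\le N-1$, Lemma~\ref{chio} gives
\[
T^{[k]}\,W[v_{i_1},\dots,v_{i_k}]=W[Tv_{i_1},\dots,Tv_{i_k}]
=(\tau y)^{[k-1]}\,W[u_{i_1},\dots,u_{i_k},u_N].
\]
Dividing by \eqref{QQ}, we obtain
\[
\frac{W[v_{i_1},\dots,v_{i_k}]}{Q'_k}=
\frac{W[u_{i_1},\dots,u_{i_k},u_N]}{Q_{k+1}}\,.
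\]
Together with $u_N=y$ and $Q_1=1$, this proves property A, and property B for
all Wronskians that involve $u_N$ or have order one.

It remains to consider a Wronskian of order $k\ge2$ that does not involve $u_N$.
Replacing any of its rows by $(y,\tau y,\dots,\tau^{k-1}y)$ gives, up to sign,
a Wronskian of order $k$ that involves $u_N$, hence a multiple of $Q_k$. Since
$y$ is admissible, Lemma~\ref{cramer} completes the proof of property B.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s-end}
Put $y_i=x^{\mu_i}p_i(x)$ for $i=0,\dots,N$. Each $y_i$ is admissible, because
$p_i(x)$ and $p_i(xq^{-2})$ are coprime. With $V_i$ as in \eqref{div}, the
relations $\mu_{i-1}-\mu_i=\la_i$ give
\[
V_i\,\tau^{-1}y_i+\tau y_i\;\tau^{-1}V_i=x^{\mu_{i-1}+\mu_i+\mu_{i+1}}P_i(x).
\]
Since $\tb$ is regular, $y_i$ divides the right side. Applying $\tau$, we get
\eqref{div}.

Let $\Ue=(u_1,\dots,u_N)$ be given by Proposition~\ref{ind}. By property A, the
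types of $u_{i+1},\dots,u_N$ add up to $\mu_i$ for every $i$, so $u_i$ has type
$\la_i$. Also $W[u_1,\dots,u_N]=x^{\mu_0}Q_N\ne0$. Together with property B,
this says that $\Ue$ is a collection of type $\lab$ with the preframe $\Te$.
Finally, $W[u_{i+1},\dots,u_N]/Q_{N-i}=x^{\mu_i}p_i(x)$, so $\Ue$ is regular and
$X_{\Ue,\Te}$ is the $S_{\lb}$-orbit of $\tb$. \qed

\begin{rem}
The explicit form of $R_\al$ and $\tau$ enters the proof of
Proposition~\ref{ind} only through the surjectivity of $1-\tau$. The proposition
therefore holds, with the same proof, in the XXX-type setting, where
$R_\al=e^{\al x}\,\C[x]$ and $(\tau f)(x)=f(x+h)$ with $h\ne0$.
\end{rem}

\appendix

\section{The determinant identities}

\begin{lem}
\label{cramer}
Let $M$ be a $k\times k$ matrix over $R$, and let $e\in R^k$ be a row whose
entries generate the unit ideal. Let $M_j$ be obtained from $M$ by replacing the
$j$-th row by $e$. If $d\in R$ divides $\det M_j$ for all $j$, then $d$ divides
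$\det M$.
\end{lem}

\begin{proof}
Expansion of $\det M_j$ along the $j$-th row shows that
$e\operatorname{adj}(M)=(\det M_1,\dots,\det M_k)$. Hence
$(\det M)\,e=(\det M_1,\dots,\det M_k)\,M$, and $d$ divides every entry of
$(\det M)\,e$. Some linear combination of these entries equals $\det M$.
\end{proof}

The next identity is a classical condensation formula. More general versions
appear in \cite[Appendix~B]{MV2} and \cite[Lemma~A.2]{LT}.

\begin{lem}
\label{chio}
For quasi-polynomials $f_1,\dots,f_k$ and $y\ne0$,
\[
W\bigl[\,W[f_1,y],\dots,W[f_k,y]\,\bigr]=(\tau y)^{[k-1]}\,W[f_1,\dots,f_k,y].
\]
\end{lem}

\begin{proof}
Let $C_0,\dots,C_k$ be the columns of the matrix defining $W[f_1,\dots,f_k,y]$.
For $j=0,\dots,k-1$ in this order, replace $C_j$ by
$(\tau^{j+1}y)\,C_j-(\tau^jy)\,C_{j+1}$. This multiplies the determinant by
$\tau y\cdots\tau^ky$. For $j<k$, the new $C_j$ has the entries
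$\tau^jW[f_1,y],\dots,\tau^jW[f_k,y],0$, so the last row becomes
$(0,\dots,0,\tau^ky)$. Expand along this row and cancel $\tau^ky$.
\end{proof}

\end{document}
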